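\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[How Memory Prevents Aging]{How Memory Prevents Aging: Constant Backlog and Constant Tail Size in Unending Cup Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every step of the cup game, a filler spreads one unit of water over $n$ cups, and an emptier takes up to one unit out of a single cup. The emptier wants a small \emph{backlog} (the fill of the fullest cup) and a small \emph{tail size} (the number of cups above a constant height). Without resource augmentation, the known randomized bounds grow with $n$ and hold for a limited time. Every monotone memoryless emptier can eventually be driven to expected backlog $\Omega(\log n)$, which is no better than the deterministic bound.

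We show that neither the number of cups nor the age of the game has to matter. We give a randomized emptier, with no resource augmentation, whose expected backlog and expected tail size against any oblivious filler are $O(1)$ at every step.

We also determine the optimal guarantee for each failure probability $\delta$. Let $\mu=\min\{n,\ln(1/\delta)\}$. The best backlog that can be guaranteed at every step with probability $1-\delta$ is $\ln\mu\pm O(1)$, and the best tail size is $\Theta(\mu)$. The matching lower bounds use fewer than $\mu$ steps.
\end{abstract}

\section{Introduction}

The \defn{cup game} is played on $n$ cups that start out empty. In each step a \defn{filler} pours a total of one unit of water into the cups, divided however it likes. An \defn{emptier} then picks one cup and removes one unit from it, or all of its water if there is less. A randomized emptier faces an \defn{oblivious} filler, who knows the algorithm but sees neither its coins nor its moves.

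The cups can be read as tasks sharing a processor \cite{Adler03}, or as parts of a data structure waiting for deferred work \cite{DS87,DR91,Flushing20}. The filler supplies work exactly as fast as the emptier can perform it, so the system runs at full load.

\paragraph{Bounds on backlog and tail size}
The \defn{backlog} is the amount of water in the fullest cup. Emptying the fullest cup keeps it at $\ln n+O(1)$, and no deterministic algorithm does better \cite{DS87,Adler03}. Randomized emptiers were introduced by Dietz and Raman \cite{DR91}. The smoothed greedy algorithm of Bender, Farach-Colton and Kuszmaul \cite{BFK19} has backlog $O(\log\log n)$ with high probability during the first $2^{\polylog n}$ steps \cite{K20}.

The \defn{tail size} is the number of cups whose fill is at least some fixed constant. Kuszmaul \cite{K21} added random priorities to smoothed greedy and obtained tail size $O(\log n\log\log n)$ with high probability during the first $\poly n$ steps. He also proved a lower bound of $\Omega(\log n/\log\log n)$.

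\paragraph{Past work on unending guarantees}
A guarantee is \defn{unending} if it holds at each step $t$, with a failure probability that does not depend on $t$. Such guarantees are known under \defn{resource augmentation}, where the filler pours only $1-\varepsilon$ units per step. For constant $\varepsilon$, the backlog of smoothed greedy even has a tail bound that is independent of $n$ \cite{BFK19}.

At full load the known results are negative. An emptier that wastes a step can never make it up, so rare accidents accumulate. Kuszmaul \cite{K20} ruled out unending guarantees for greedy-like algorithms on several processors, and asked about other algorithms and about a single processor. In \cite{K21} he gave a \emph{fuzzing} strategy that defeats every monotone memoryless emptier on a single processor, even one with a clock. It leaves $n^{2/3}$ cups with expected average fill $\Omega(\log n)$. This suggested that aging might be unavoidable in a fully loaded system, and that randomization might only postpone the deterministic lower bound.

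\paragraph{This paper: the calibrated greedy algorithm}
We show that aging can be avoided, and that the dependence on $n$ disappears along with it. We present an emptier, the \defn{calibrated greedy algorithm}, that uses no resource augmentation and satisfies
\[
\E[\text{backlog after step }t]=O(1),\qquad
\E[\text{tail size after step }t]=O(1)
\]
for every $n$, every oblivious filler and every $t$ (Corollary~\ref{cor:constant}). The backlog exceeds $h$ with probability at most $\exp(-2^{\Omega(h)})$. It also never exceeds $\ln n+4$, even against an adaptive filler. To our knowledge, no bound independent of $n$ was previously known at full load, even in expectation and even for games of polynomial length.

\paragraph{Matching bounds for every failure probability}
The algorithm has one parameter, which can be tuned to a target failure probability $\delta$. With $\mu=\min\{n,\ln(1/\delta)\}$, it then achieves
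\[
\text{backlog at most }\ln\mu+O(1)\qquad\text{and}\qquad\text{tail size }O(\mu)
\]
at each step with probability $1-\delta$ (Corollary~\ref{cor:delta}). Theorem~\ref{thm:lower} shows that the first bound is optimal up to an \emph{additive} constant and the second up to a constant factor. For example, when $\delta=1/\poly n$, the optimal unending guarantees are backlog $\ln\ln n\pm O(1)$ and tail size $\Theta(\log n)$.

\paragraph{Scope of the results}
We measure tail size at height $3$, whereas \cite{K21} uses height $2$. We treat a single processor. Constant backlog cannot extend to $p$ processors, where an oblivious filler can force backlog $\Omega(\log\log p)$ with constant probability \cite{K20}. The algorithm computes certain probabilities about its own behavior. Each is a finite sum, but we do not bound the time needed to evaluate it. We have not optimized constants.

\paragraph{Related work on online discrepancy and other cup games}
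Online vector balancing admits bounds at each fixed time that do not grow with the time \cite{KRR24,AdenAli26}. See \cite{Ajtai98,BPSS26} for the closely related carpool problem. These bounds do not give unending guarantees for cups. A cup cannot go below empty, so its fill is its discrepancy minus the \emph{lowest value that the discrepancy has ever taken}, and one rare negative excursion is paid for forever. Other recent work on cup games concerns a varying number of processors \cite{KW21,KN22}, inaccurate observations \cite{JKL26}, and matroid constraints \cite{AMP26}.

\paragraph{Techniques taken from earlier work}
Random cup priorities, the influence of a time interval, and the idea that low-priority cups pile up during a busy period are all from \cite{K21}. Lemmas~\ref{lem:window} and~\ref{lem:few} adapt that argument. Rounding one binary digit at a time is standard in discrepancy theory \cite{LSV86,Ajtai98}. Using an algorithm's own distribution to equalize probabilities is familiar from online allocation, as in Alaei's magician's problem \cite{Alaei14}. The new ingredient is the rounding step itself. It obeys a one-sided bound with probability one and is nevertheless asymptotically unbiased.

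\paragraph{Outline}
Section~\ref{sec:alg} defines the algorithm, and Section~\ref{sec:overview} explains the ideas behind it. Section~\ref{sec:analysis} contains the analysis, and Section~\ref{sec:lower} the lower bounds.

\paragraph{Conventions}
From now on, the tail size is the number of cups with fill at least $3$. We write $X_i(t)$ for the total water poured into cup $i$ in the first $t$ steps. The \defn{influence} of the interval of steps $(s,t]$ is $\sum_i\min\{1,X_i(t)-X_i(s)\}$. In the upper bounds we condition on the filler's randomness, so its moves are fixed in advance.

\section{The Calibrated Greedy Algorithm}\label{sec:alg}

The algorithm converts the incoming water into unit-size \defn{jobs} and serves at most one job per step. The conversion is done by a chain of identical devices, which we call \defn{halvers}.

\paragraph{Parameters}
The algorithm has a parameter $\lambda\ge\lambda_0$, where $\lambda_0$ is a sufficiently large absolute constant. Put
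\[
\tau(k)=\lambda^{1/4}k^{3/4},\qquad \rho(k)=\lfloor k^{1/4}\rfloor,\qquad
q(r)=e^{-(\lambda+r^{1/4})/64}\quad(r\ge2).
\]
For $r\ge1$ let $\beta(r)=\sum_{r'>r}q(r')$, and let $q(1)=\frac12-\beta(1)$. Thus $\sum_{r\ge1}q(r)=\frac12$. The series $\sum_r e^{-r^{1/4}/128}$ converges, so for large $\lambda_0$ we have
\begin{equation}\label{eq:beta}
\beta(r)\le e^{-(\lambda+r^{1/4})/128}\qquad(r\ge1).
\end{equation}
Enlarging $\lambda_0$ if necessary, it follows that
\begin{equation}\label{eq:small}
\sum_{r\ge1}\beta(r)\le\tfrac14
\qquad\text{and}\qquad
k\,\beta(\rho(k))\le\tfrac14\quad(k\ge1).
\end{equation}

\paragraph{Tickets and ranks}
A halver reads a sequence of \defn{requests} and writes a sequence of \defn{releases}. Each request and each release names a cup. Within one halver, ``time $u$'' means the moment just after the $u$-th request has been processed.

The $e$-th request issues \defn{ticket} $e$ to the cup that it names. The ticket is \defn{live} until the next request to that cup, when it dies. The \defn{rank} of a live ticket $e$ at time $u$ is the number of distinct cups named by requests $e,\dots,u$. The live tickets therefore have ranks $1,2,3,\dots$ from youngest to oldest, as in a move-to-front list. A request raises the rank of a surviving ticket by at most one. It does raise the rank whenever it kills an older ticket.

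A ticket is \defn{odd} if it is the first, third, fifth, \dots\ ticket of its cup. All other tickets have \defn{value} $0$. An odd ticket starts out \defn{waiting}, with value $-1$. While it is live it may be \defn{advanced}, after which its value is $+1$.

Let $c_i(u)$ be the number of requests to cup $i$ by time $u$. Let $v_i(u)$ be the value of the cup's live ticket, or $0$ if it has none. The halver keeps the number of releases to cup $i$ equal to
\begin{equation}\label{eq:releases}
\frac{c_i(u)+v_i(u)}{2}.
\end{equation}
In other words, it makes one release for each pair of requests to a cup. The release happens when the first ticket of the pair is advanced, or else at the second request.

\paragraph{When to advance a ticket}
The halver makes a decision about a waiting ticket each time the ticket reaches a new rank, beginning with rank $1$. For any ticket $e$, let $\sigma_e(r)$ be its value once it has reached rank $r$ and any decision there has been made. When a waiting ticket $e$ reaches rank $r$, the halver proceeds as follows.

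\begin{enumerate}
\item \textbf{Alarm.} Let $f_1=e,f_2,f_3,\dots$ be the live tickets of ranks $r,r+1,r+2,\dots$. The halver advances $e$ if $r>\lambda$ and, for some $m\le r$ for which $f_m$ exists,
\[
\sigma_{f_1}(\rho(r))+\dots+\sigma_{f_m}(\rho(r))<-\tau(r).
\]
These values are already known, because $\rho(r)<r$.
\item \textbf{Calibration.} Otherwise the halver flips a fresh coin, which we regard as belonging to $e$, and advances $e$ with probability
\[
\pi_{e,r}=\frac{q(r)-\alpha_{e,r}}{w(r)-\alpha_{e,r}},
\qquad\text{where } w(r)=1-\sum_{r'<r}q(r').
\]
Here $\alpha_{e,r}$ is the probability that an alarm advances $e$ at rank $r$, when the halver is run from the start on the requests received so far.
\end{enumerate}

The numbers $\alpha_{e,r}$ and $\pi_{e,r}$ depend on the requests, but not on how the halver's coins have landed. Since $w(r)\ge\frac12+q(r)$, we have $\pi_{e,r}\in[0,1]$ whenever $\alpha_{e,r}\le q(r)$. For definiteness, set $\pi_{e,r}=0$ otherwise. Lemma~\ref{lem:calibrated} shows that this case never arises.

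\paragraph{From water to jobs}
Fix $J\ge1$ with $2^J\ge n$. The algorithm maintains streams of cup names at levels $J,J-1,\dots,0$. An entry at level $j$ stands for $2^{-j}$ units of water.

After the filler's move in step $t$, the algorithm appends $\lfloor2^JX_i(t)\rfloor-\lfloor2^JX_i(t-1)\rfloor$ entries for each cup $i$ to level $J$. Then, for $j=J,\dots,1$, halver $j$ reads the new level-$j$ entries as requests and appends its releases to level $j-1$. Simultaneous entries are ordered by cup number, and different halvers use independent coins. The entries at level $0$ are the jobs.

\paragraph{Serving jobs}
At the start of the game each cup $i$ receives an independent uniform \defn{priority} $p_i\in(0,1)$. Let $a_i$ be the number of unserved jobs of cup $i$. Let its \defn{balance} $y_i$ be the total water poured into it, minus the number of its jobs that have been served. In each step, after the new jobs have arrived, the emptier chooses as follows.
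\begin{itemize}
\item If some cup has $a_i\ge2$, it picks a cup of largest balance among these.
\item Otherwise, if some cup has $a_i=1$, it picks the one of highest priority.
\item Otherwise it skips the step.
\end{itemize}
It empties from the chosen cup and marks one of that cup's jobs as served.

\section{Technical Overview}\label{sec:overview}

\paragraph{Why independent rounding ages}
Suppose that each cup's water is rounded to jobs independently, as in smoothed greedy. While the filler works on a set of $k$ cups, the number of jobs typically stays within about $\sqrt k$ of the amount of water. If the filler waits long enough, however, the jobs will at some moment fall short by $\Omega(k)$. The emptier then spends $\Omega(k)$ steps on other cups or idle. This raises the average fill of the $k$ cups by a constant, and the filler can keep it there. Repeating on sets of size $n,n/2,n/4,\dots$ gives backlog $\Omega(\log n)$.

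\paragraph{Alarms: a bound that never fails}
A shortage of $O(k^{3/4})$ would be harmless, because the sum of $k^{-1/4}$ over powers of two converges. But the bound must hold with probability one, since the filler can wait for any event of positive probability. Alarms enforce it: the values of the $k$ youngest live tickets \emph{always} sum to at least $-3\tau(k)$. No such bound is needed in the other direction. We only have to control an excess of jobs at the one step $t$ that we are analyzing.

\paragraph{Calibration: removing the bias}
Alarms create a new weakness. They push only one way, and the filler has some control over which cups are exposed to them. If one half of the cups were rounded up with probability $\eta$ more than the other half, the filler could abandon the first half and keep the second, gaining $\Omega(\eta)$ in average fill. Over $\log n$ halvings, any constant $\eta>0$ would give backlog $\Omega(\log n)$ again.

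Calibration adds just enough voluntary advances to cancel the filler's control. An odd ticket that reaches rank $r$ has been advanced with probability exactly $\frac12-\beta(r)$, whatever the request sequence.

\paragraph{Why the two rules are compatible}
Calibration is possible only if alarms are rare. Alarms are rare only if the values are concentrated, and the values depend on earlier alarms. Two features of the alarm rule resolve this circularity. First, a ticket inspects only itself and older tickets. That set changes only when the ticket's rank grows, so there is one test per rank, however long the ticket lives. Second, the test at rank $r$ uses values from the much smaller rank $\rho(r)$. Chains of dependence are therefore short when measured in \emph{live} tickets, even if they span arbitrarily many requests.

\paragraph{From rounding to tail size}
These properties imply that, with high probability, every interval ending at step $t$ with influence at most $k$ brings only $O(\tau(k))$ more jobs than it has steps. The statement covers all starting times at once, without a union bound over them.

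The priorities do the rest. Suppose that more than $k$ cups have received jobs since the emptier last had no work above some priority. Then the cups just below that priority have accumulated more jobs than an interval of influence $O(k)$ can explain. So the busy period for a slightly lower priority involves more than $2k$ cups. Each doubling uses a band of priorities of width $O(\tau(k)/k)$. These widths are summable, so the doubling would go on forever, which is impossible.

\section{Algorithm Analysis}\label{sec:analysis}

The goal of this section is Theorem~\ref{thm:main}. We analyze one halver, then the chain of halvers, and finally the emptier.

Call an event \defn{$k$-likely} if it fails with probability at most $\exp(-c(\lambda+k^{1/16}))$. Here $c>0$ is an absolute constant that may decrease from one statement to the next, and $\lambda_0$ is chosen last. An intersection of $O(k)$ events that are $k$-likely is again $k$-likely. So is the intersection of a sequence of events whose $j$-th member is $2^jk$-likely, with a common $c$. In both cases we halve $c$ and use the spare factor $e^{-c\lambda/2}$ to absorb a constant, namely $O(\sup_k ke^{-ck^{1/16}/2})$ or $\sum_{j\ge0}e^{-c2^{j/16}/2}$. Throughout, $k$ is an integer and $C$ is a sufficiently large absolute constant.

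\subsection{A single halver}

In this subsection the request sequence is fixed. Which tickets are live, which are odd, and what their ranks are is then deterministic.

\begin{lemma}[The shortage bound]\label{lem:floor}
At every time and for every outcome of the coins, the values of the $k$ youngest live tickets sum to at least $-3\tau(k)$.
\end{lemma}
\begin{proof}
Scan the ranks $1,\dots,k$ in order, passing over tickets of nonnegative value. On meeting a waiting ticket $e$ of rank $r$, form a block from the ranks $r,\dots,\min\{2r-1,k\}$, and resume the scan at rank $2r$.

We claim that the block has total value at least $-\tau(r)$. If $r\le\lambda$, this holds because $r\le\tau(r)$. If $r>\lambda$, there was no alarm when $e$ reached rank $r$. No older ticket has died since then, so the block is one of the sets that were tested. Values never decrease, and the claim follows.

The starting ranks of successive blocks at least double, and all are at most $k$. Hence the total is at least $-\sum_{j\ge0}\tau(k/2^j)\ge-3\tau(k)$.
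\end{proof}

\begin{lemma}[Limited dependence]\label{lem:local}
Let $e_1<e_2<\cdots$ be the live tickets at time $u$, and put $e_b=0$ for $b\le0$. If $e_a$ has reached rank $R$ by time $u$, then $\sigma_{e_a}(R)$ is determined by the coins of the tickets in $(e_{a-2R},e_a]$. If $R\le\lambda$, it is determined by the coins of $e_a$ alone.
\end{lemma}
\begin{proof}
The last statement holds because there are no alarms at ranks up to $\lambda$.

For any tickets $f\le e\le u$, let $d(f,e)$ be the number of tickets in $[f,e)$ that are live at time $u$. We prove the following by induction on $R$. For every ticket $e$, live or dead, that has reached rank $R$ by time $u$, the value $\sigma_e(R)$ depends only on the coins of tickets $g\le e$ with $d(g,e)<2R$. The lemma is the case $e=e_a$.

The value $\sigma_e(R)$ is determined by the coins of $e$ and by the values $\sigma_f(\rho(r))$ read in its tests at ranks $\lambda<r\le R$. Consider one such $f$. Every ticket in $[f,e)$ that is live at time $u$ was also live during the test, so $d(f,e)<r$. By induction, $\sigma_f(\rho(r))$ depends only on tickets $g\le f$ with $d(g,f)<2\rho(r)\le r$. For these, $d(g,e)=d(g,f)+d(f,e)<2R$.
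\end{proof}

Say that the halver is \defn{calibrated through rank $R$} if, for each $r\le R$, every odd ticket that reaches rank $r$ is advanced at that rank with probability exactly $q(r)$. Such a ticket satisfies $\E[\sigma_e(r)]=-2\beta(r)$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $k\ge\lambda$, and suppose that the halver is calibrated through rank $\rho(k)$. Let $S$ be a fixed set of at most $k$ tickets that are live at time $u$, and let $r_e$ be the rank of $e$ at that time. Then the sum $V=\sum_{e\in S}\sigma_e(\min\{r_e,\rho(k)\})$ satisfies
\[
\Pr\bigl[\,|V|>\tau(k)\,\bigr]\le2e^{-(\lambda+k^{1/4})/32}.
\]
\end{lemma}
\begin{proof}
The ranks $r_e$ are distinct, so \eqref{eq:small} gives
\[
|\E V|\le2\sum_{r\ge1}\beta(r)+2k\beta(\rho(k))\le1\le\tau(k)/2.
\]
By Lemma~\ref{lem:local}, the terms of $V$ can be split into $\chi$ classes, each consisting of independent variables. If $\rho(k)\le\lambda$, we take $\chi=1$. Otherwise we take $\chi=2\rho(k)$ and group the tickets $e_a$ by $a$ modulo $\chi$.

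We now use the standard extension of Hoeffding's inequality to such sums \cite{Hoeffding63,Janson04}. Let $V_\ell$ be the centered sum of class $\ell$, and let $k_\ell$ be the size of the class. The terms lie in $[-1,1]$, so H\"older's inequality and Hoeffding's lemma give, for all real $x$,
\[
\E e^{x(V-\E V)}\le\prod_\ell\bigl(\E e^{\chi xV_\ell}\bigr)^{1/\chi}
\le\prod_\ell e^{\chi x^2k_\ell/2}\le e^{\chi x^2k/2}.
\]
Therefore
\[
\Pr\bigl[\,|V-\E V|\ge\tau(k)/2\,\bigr]
\le2\exp\Bigl(-\frac{\tau(k)^2}{8\chi k}\Bigr)
=2\exp\Bigl(-\frac{\sqrt{\lambda k}}{8\chi}\Bigr).
\]
If $\chi=1$, the lemma follows from $\sqrt{\lambda k}\ge\max\{\lambda,k^{1/4}\}$. Otherwise $k^{1/4}>\lambda$ and $\chi\le2k^{1/4}$, so $\sqrt{\lambda k}/(8\chi)\ge k^{1/4}/16\ge(\lambda+k^{1/4})/32$.
\end{proof}

\begin{lemma}[Calibration]\label{lem:calibrated}
We always have $\alpha_{e,r}\le q(r)$, and the halver is calibrated through every rank.
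\end{lemma}
\begin{proof}
We use induction on $r$. Let $e$ be an odd ticket that reaches rank $r$. If $r\le\lambda$, then $\alpha_{e,r}=0$. If $r>\lambda$, then $\rho(r)<r$, so Lemma~\ref{lem:conc} applies with $k=r$ to each of the at most $r$ sums in the alarm test. Since $\lambda_0$ is large,
\[
\alpha_{e,r}\le2r\,e^{-(\lambda+r^{1/4})/32}\le q(r).
\]
By the inductive hypothesis, $e$ is still waiting on reaching rank $r$ with probability $w(r)$. It is therefore advanced at rank $r$ with probability $\alpha_{e,r}+(w(r)-\alpha_{e,r})\pi_{e,r}=q(r)$.
\end{proof}

The next lemma is where the length of the game drops out. The filler may confine itself to $k$ cups for arbitrarily long, yet one event covers all starting times in that period.

\begin{lemma}[Surplus of a halver]\label{lem:halver}
Fix a time $u$ and $k\ge\lambda$. The following event is $k$-likely. For every $s\le u$ such that the requests in $(s,u]$ name at most $k$ distinct cups, these requests cause at most $(u-s)/2+4\tau(k)$ releases.
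\end{lemma}
\begin{proof}
Let $u_0\ge0$ be the smallest such $s$. Let $T$ be the set of cups whose live tickets at time $u$ have rank at most $2k$. For $s\in[u_0,u]$, let $P_s$ be the set of cups requested in $(u_0,s]$. The sets $P_s$ are nested subsets of $T$ of size at most $k$, so there are at most $k+1$ different ones. We claim that each of the following events is $k$-likely.

\smallskip
\emph{(i) No ticket of a cup outside $T$ is advanced during $(u_0,u]$.}
Such a ticket is live throughout $[u_0,u]$, and its rank grows by at most $k$. If its final rank is $r>2k$, it can be advanced in this period only at a rank in $(r-k,r]$. By Lemma~\ref{lem:calibrated}, the event fails with probability at most
\[
\sum_{r>2k}\ \sum_{r-k<r'\le r}q(r')\le k\beta(k),
\]
and \eqref{eq:beta} applies.

\smallskip
\emph{(ii) We have $\sum_{i\in T}v_i(u)\le\tau(2k)$.}
This sum equals the sum $V$ of Lemma~\ref{lem:conc}, with parameter $2k$, unless one of its tickets was advanced at a rank above $\rho(2k)$. That has probability at most $2k\beta(\rho(2k))$. By \eqref{eq:beta}, this is at most $2k\,e^{-(\lambda+k^{1/16})/256}$.

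\smallskip
\emph{(iii) For every $s\in[u_0,u]$, we have $\sum_{i\in T\setminus P_s}v_i(u_0)\ge-\tau(2k)$.}
Values never decrease, so each of these at most $k+1$ sums is at least the corresponding sum $V$ of Lemma~\ref{lem:conc} at time $u_0$.

\smallskip
Assume that all three events hold, and let $s\in[u_0,u]$. At time $s$ the cups of $P_s$ hold exactly the $|P_s|$ youngest live tickets. Lemma~\ref{lem:floor} gives $\sum_{i\in P_s}v_i(s)\ge-3\tau(k)$. A cup $i\in T\setminus P_s$ has not been requested since time $u_0$, so $v_i(s)\ge v_i(u_0)$. Values outside $T$ do not change. Hence
\[
\sum_i\bigl(v_i(u)-v_i(s)\bigr)\le\tau(2k)+3\tau(k)+\tau(2k)\le8\tau(k).
\]
The lemma now follows from \eqref{eq:releases}.
\end{proof}

\subsection{The chain of halvers}

We return to measuring time in steps of the game. Let $N^j_i(t)$ be the number of level-$j$ entries for cup $i$ in the first $t$ steps. For every outcome of the coins,
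\begin{equation}\label{eq:track}
\bigl|N_i^j(t)-2^jX_i(t)\bigr|<1.
\end{equation}
This is clear for $j=J$. By \eqref{eq:releases}, passing to the next level halves the error and adds at most $\frac12$.

\begin{lemma}[Surplus of jobs]\label{lem:surplus}
Fix a step $t$ and $k\ge C\lambda$. The following event is $k$-likely. Every interval $(s,t]$ of influence at most $k$ contains at most $(t-s)+80\tau(k)$ job arrivals.
\end{lemma}
\begin{proof}
The input of halver $j$ is independent of that halver's coins. Condition on this input and apply Lemma~\ref{lem:halver}, with parameter $2^{j+1}k$, at the end of step $t$. It is $k$-likely that the resulting events hold for all $j=1,\dots,J$. Assume that they do.

Let $s_0$ be the smallest $s$ for which $(s,t]$ has influence at most $k$, and put
\[
Z_j(s)=\sum_i\bigl(N_i^j(t)-N_i^j(s)\bigr)-2^j(t-s).
\]
We prove by downward induction on $j$ that, for all $s\in[s_0,t]$,
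\begin{equation}\label{eq:Z}
2^{-j}Z_j(s)\le1+\sum_{\ell=j+1}^{J}2^{1-\ell}\cdot4\tau(2^{\ell+1}k).
\end{equation}
The right side is at most $1+4\cdot2^{7/4}\tau(k)\sum_{\ell\ge1}2^{-\ell/4}\le80\tau(k)$, so the case $j=0$ is the lemma. Since $C$ is large, we also have $80\tau(k)\le k/2$.

For $j=J$, the bound holds because $Z_J(s)\le n\le2^J$. Suppose that it holds for some $j\ge1$. Let $B$ be the set of cups that receive at least one unit of water in $(s_0,t]$, and let $W$ be the total water that the other cups receive. The influence of the interval is $|B|+W\le k$.

By \eqref{eq:track}, a cup that receives $x$ units in the interval gets at least $2^jx-2$ level-$j$ entries in it. The cups outside $B$ therefore get at most $2^jW+2|B|+Z_j(s_0)$ entries in total. So the number of distinct cups named at level $j$ during $(s_0,t]$ is at most
\[
3|B|+2^jW+Z_j(s_0)\le\tfrac32\cdot2^jk+\tfrac12\cdot2^jk=2^{j+1}k.
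\]
The event for halver $j$ thus applies to every $s\in[s_0,t]$. It gives $Z_{j-1}(s)\le Z_j(s)/2+4\tau(2^{j+1}k)$, which proves \eqref{eq:Z} for $j-1$.
\end{proof}

\subsection{The emptier}

Think of the unserved jobs of each cup as a stack that is served from the top. Give the bottom job of cup $i$ \defn{urgency} $p_i$, and give all other jobs urgency $2$. The urgency of a job never changes, and the emptier always serves a job of maximum urgency.

Fix a step $t$. For $\theta\in[0,1]$, define:
\begin{itemize}
\item $E_\theta$, the number of unserved jobs of urgency above $\theta$ after step $t$;
\item $s_\theta$, the last step $s\in[0,t]$ after which there was no unserved job of urgency above $\theta$;
\item $A_\theta$, the set of cups that receive a job during $(s_\theta,t]$.
\end{itemize}
In particular, $E_1=\sum_i\max\{a_i-1,0\}$ after step $t$.

\begin{lemma}[Busy periods]\label{lem:window}
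The following hold for every outcome and every $\theta\in[0,1]$.
\begin{enumerate}
\item[(a)] At least $(t-s_\theta)+E_\theta$ jobs arrive during $(s_\theta,t]$.
\item[(b)] The influence of $(s_\theta,t]$ is at most $3|A_\theta|$.
\item[(c)] If $0\le\theta'<\theta$, then $E_{\theta'}\ge|\{i\in A_\theta:\theta'<p_i\le\theta\}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A job of urgency above $\theta$ remains after each step of $(s_\theta,t]$. So each of these steps serves a job of urgency above $\theta$. No such job was present after step $s_\theta$, which proves (a).

By \eqref{eq:track}, the number of jobs that a cup receives in the interval exceeds its water by at most $2$. By (a), the cups of $A_\theta$ thus receive at least $(t-s_\theta)-2|A_\theta|$ units of water. The other cups receive at most $2|A_\theta|$ in total. The cups of $A_\theta$ add at most $|A_\theta|$ to the influence, which proves (b).

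For (c), a cup $i\in A_\theta$ has a bottom job at some moment of the interval. If $p_i\le\theta$, that job is not served by step $t$. If also $p_i>\theta'$, it counts toward $E_{\theta'}$.
\end{proof}

\begin{lemma}[The top busy period involves few cups]\label{lem:few}
For $k\ge C\lambda$, it is $k$-likely that $|A_1|\le k$ and $E_1\le k$.
\end{lemma}
\begin{proof}
For $j\ge0$, put $k_j=2^jk$ and $b_j=320\,\tau(3k_{j+1})/k_j$. Then $\sum_jb_j=O((\lambda/k)^{1/4})$, which is at most $1$ because $C$ is large. Define $\theta_0=1$ and $\theta_{j+1}=\theta_j-b_j\ge0$.

List the cups that have received a job by step $t$, in order of their latest arrival, most recent first. Every $A_\theta$ is an initial segment of this list. The list does not depend on the priorities. We assume the following two events for every $j\ge0$.
\begin{enumerate}
\item[(i)] The event of Lemma~\ref{lem:surplus} holds with parameter $3k_j$.
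\item[(ii)] If the list has at least $k_j$ cups, then more than $80\tau(3k_{j+1})$ of its first $k_j$ cups have priority in $(\theta_{j+1},\theta_j]$.
\end{enumerate}
Given the list, the count in (ii) is binomial with mean $320\tau(3k_{j+1})$. By a Chernoff bound, (ii) fails with probability at most $e^{-40\tau(3k_{j+1})}$. Since $\tau(x)\ge\max\{\lambda,x^{3/4}\}$ for $x\ge\lambda$, both events are $k_j$-likely. Their intersection over all $j$ is therefore $k$-likely.

Suppose that $|A_{\theta_j}|>k_j$. By (ii) and Lemma~\ref{lem:window}(c), we have $E_{\theta_{j+1}}>80\tau(3k_{j+1})$. By (i) and Lemma~\ref{lem:window}(a), the interval $(s_{\theta_{j+1}},t]$ must then have influence above $3k_{j+1}$. By Lemma~\ref{lem:window}(b), it follows that $|A_{\theta_{j+1}}|>k_{j+1}$.

There are only $n$ cups, so this cannot continue for all $j$. Hence $|A_1|\le k$. The interval $(s_1,t]$ then has influence at most $3k$, and so $E_1\le80\tau(3k)\le k$.
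\end{proof}

It remains to pass from jobs back to water. The second half of the next proof is the classical analysis of the greedy algorithm \cite{DS87,Adler03}. Write $H_m=\sum_{r=1}^m1/r$, with $H_0=0$.

\begin{lemma}[From jobs to fills]\label{lem:fills}
For every outcome, each cup $i$ has fill less than $a_i+2$ after step $t$, and the backlog is at most $3+H_{|A_1|}$.
\end{lemma}
\begin{proof}
By \eqref{eq:track} with $j=0$, we have $a_i-1<y_i<a_i+1$ just before and just after each move of the emptier. In particular, $y_i+1$ is always positive. Pouring raises the fill and $y_i$ equally. Serving a job lowers $y_i$ by one, and it lowers the fill by one or to zero. By induction, the fill is at most $y_i+1<a_i+2$.

Let $z_i=\max\{y_i-2,0\}$, so that cup $i$ has fill at most $z_i+3$. If $z_i>0$, then $a_i\ge2$. This has three consequences. All $z_i$ vanish after step $s_1$. Only the $m=|A_1|$ cups of $A_1$ can have $z_i>0$ during $(s_1,t]$. Finally, whenever some $z_i$ is positive, the emptier picks a cup that maximizes $z_i$.

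If $m=0$, we are done. Otherwise we claim that, after each step in $[s_1,t]$, every set $S\subseteq A_1$ of size $r\ge1$ has average $z$-value at most $1+H_m-H_r$. The case $r=1$ completes the proof.

The claim holds after step $s_1$. In a later step, the filler raises $\sum_iz_i$ by at most one. If all $z_i$ are then below $1$, the claim is trivial. Otherwise the emptier lowers a largest value $z_g$ by exactly one. If $g\in S$, the total over $S$ has not increased. If $g\notin S$, the average over $S$ is at most the average over $S\cup\{g\}$ just before the emptier's move. By induction, that is at most
\[
1+H_m-H_{r+1}+\frac1{r+1}=1+H_m-H_r.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\lambda_0>0$ with the following property. Let $\lambda\ge\lambda_0$, and let the calibrated greedy algorithm play against any oblivious filler on any number $n$ of cups. For every step $t$ and every integer $k\ge C\lambda$, with probability at least
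\[
1-\exp\bigl(-c(\lambda+k^{1/16})\bigr),
\]
all of the following hold after step $t$:
\begin{itemize}
\item the tail size is at most $k$;
\item the total amount of water above height $3$ is at most $k$;
\item the backlog is at most $\ln k+4$.
\end{itemize}
Moreover, the backlog never exceeds $\ln n+4$, even against an adaptive filler.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fills}, a cup with fill at least $3$ has $a_i\ge2$ and holds at most $a_i-1$ units above height $3$. So the tail size and the water above height $3$ are both at most $E_1$. The same lemma bounds the backlog by $3+H_{|A_1|}$. Now apply Lemma~\ref{lem:few} and $H_k\le\ln k+1$. The last statement holds because $|A_1|\le n$ and Lemma~\ref{lem:fills} is valid for every play of the game.
\end{proof}

\begin{corollary}\label{cor:constant}
With $\lambda=\lambda_0$, the expected backlog and the expected tail size after every step are bounded by an absolute constant. For all $h$ above an absolute constant, the backlog exceeds $h$ with probability at most $\exp(-2^{\Omega(h)})$.
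\end{corollary}
\begin{proof}
For the expectations, sum the failure probabilities in Theorem~\ref{thm:main} over $k$. For the second statement, take $k=\lfloor e^{h-4}\rfloor$.
\end{proof}

\begin{corollary}\label{cor:delta}
Let $0<\delta\le1/3$ and $\mu=\min\{n,\ln(1/\delta)\}$. For a suitable $\lambda$ depending only on $\delta$, after each step the backlog is at most $\ln\mu+O(1)$ and the tail size is $O(\mu)$, with probability at least $1-\delta$.
\end{corollary}
\begin{proof}
Take $\lambda=\max\{\lambda_0,c^{-1}\ln(1/\delta)\}$ and $k=\lceil C\lambda\rceil=O(\ln(1/\delta))$. If $n<\ln(1/\delta)$, use instead the bounds $\ln n+4$ and $n$, which always hold.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that Corollary~\ref{cor:delta} cannot be improved by any emptying algorithm, even in very short games.

\begin{theorem}\label{thm:lower}
Suppose that $\mu=\min\{n,\ln(1/\delta)\}\ge4096$. There is a randomized oblivious filling strategy, and there are steps $t_1,t_2<\mu$, with the following property. Against every emptier, with probability greater than $\delta$, the tail size after step $t_1$ is at least $\mu/4096$ and the backlog after step $t_2$ is at least $\ln\mu-6$.
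\end{theorem}

As in \cite{DR91,BFK19,K21}, the filler pours evenly into a shrinking set of $m$ cups and guesses which ones the emptier has touched. Guessing them one at a time succeeds with probability only $m^{-\Theta(m)}$. Guessing half of the set at a time loses a constant factor in height. We use batches that become finer as the set shrinks, which avoids both losses.

\begin{lemma}\label{lem:lower}
Let $m\le n$ be a power of two. There is a randomized oblivious strategy of $m-1$ steps for which the following holds with probability at least $e^{-3m}$. For every power of two $a\le m$, after step $m-a$ there are $a$ cups with fill at least $\ln(m/a)-3$.
\end{lemma}
\begin{proof}
The filler maintains a set $S$, initially of $m$ cups. Phase $j=0,\dots,\log_2m-1$ shrinks $S$ from size $m/2^j$ to size $m/2^{j+1}$. It consists of rounds of
\[
d_j=\max\{1,\ m/(2\cdot4^j)\}
\]
steps each. Note that $d_j$ divides $m/2^{j+1}$. In each step of a round, the filler spreads its unit evenly over $S$. At the end of the round it deletes $d_j$ uniformly random cups from $S$.

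A round \defn{succeeds} if every cup of $S$ that the emptier touched in that round is deleted. Consider a round of phase $j$ that starts with $|S|=b$, so that $b/d_j\le2^{j+1}$. Given everything before the deletion, it succeeds with probability at least $\binom{b}{d_j}^{-1}\ge(e\,2^{j+1})^{-d_j}$. So all rounds succeed with probability at least
\[
\exp\Bigl(-\sum_{j\ge0}\frac m{2^{j+1}}\bigl(1+(j+1)\ln2\bigr)\Bigr)
=e^{-(1+2\ln2)m}\ge e^{-3m}.
\]

If they do, the cups remaining in $S$ have never been touched. Each round adds $x=d_j/b$ to each of them and multiplies $|S|$ by $1-x$. Since $x\le\frac12$, we have $x\ge-\ln(1-x)-x^2$.

It remains to bound the sum of $x^2$ over all rounds. A phase with $d_j=m/(2\cdot4^j)$ has $2^j$ rounds, each with $x\le2^{-j}$, so these phases contribute at most $2$. All other rounds have $x=1/b$ for distinct integers $b\ge2$, so they contribute at most $1$. Hence when $|S|=a$, which happens after step $m-a$, every cup of $S$ has fill at least $\ln(m/a)-3$.
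\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be the largest power of two that is at most $\mu/4$. Then $m>\mu/8\ge512$ and $e^{-3m}>\delta$. Apply Lemma~\ref{lem:lower}. Taking $a=m/512$ gives at least $\mu/4096$ cups with fill at least $\ln512-3>3$. Taking $a=1$ gives a cup with fill at least $\ln m-3\ge\ln\mu-6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdenAli26}
I.~Aden-Ali.
Optimal online discrepancy minimization in linear time.
arXiv:2607.04388, 2026.

\bibitem{Adler03}
M.~Adler, P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~Goldberg, and M.~Paterson.
A proportionate fair scheduling rule with good worst-case performance.
In \emph{SPAA}, 2003.

\bibitem{Ajtai98}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts.
Fairness in scheduling.
\emph{Journal of Algorithms}, 29(2), 1998.

\bibitem{Alaei14}
S.~Alaei.
Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
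\emph{SIAM Journal on Computing}, 43(2), 2014.

\bibitem{AMP26}
S.~Arndt, B.~Moseley, and K.~Pruhs.
An efficient algorithm for matroid cups.
arXiv:2611.26602, 2026.

\bibitem{BPSS26}
N.~Bansal, M.~Prabhu, S.~Singla, and S.~M. Sundaram.
The cube-root phenomenon in online carpooling.
arXiv:2609.21348, 2026.

\bibitem{Flushing20}
M.~A. Bender, R.~Das, M.~Farach-Colton, R.~Johnson, and W.~Kuszmaul.
Flushing without cascades.
In \emph{SODA}, 2020.

\bibitem{BFK19}
M.~A. Bender, M.~Farach-Colton, and W.~Kuszmaul.
Achieving optimal backlog in multi-processor cup games.
In \emph{STOC}, 2019. arXiv:1904.02861.

\bibitem{DR91}
P.~F. Dietz and R.~Raman.
Persistence, amortization and randomization.
In \emph{SODA}, 1991.

\bibitem{DS87}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{STOC}, 1987.

\bibitem{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
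\emph{Journal of the American Statistical Association}, 58(301), 1963.

\bibitem{Janson04}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures \& Algorithms}, 24(3), 2004.

\bibitem{JKL26}
K.~Jasi\'nska, J.~Kuszmaul, and G.~Lee.
The semi-oblivious cup game: An imperfect information setting.
arXiv:2602.18610, 2026.

\bibitem{KRR24}
J.~Kulkarni, V.~Reis, and T.~Rothvoss.
Optimal online discrepancy minimization.
In \emph{STOC}, 2024.

\bibitem{K20}
W.~Kuszmaul.
Achieving optimal backlog in the vanilla multi-processor cup game.
In \emph{SODA}, 2020. arXiv:1910.13533.

\bibitem{K21}
W.~Kuszmaul.
How asymmetry helps buffer management: Achieving optimal tail size in cup games.
In \emph{STOC}, 2021. arXiv:2104.05172.

\bibitem{KN22}
W.~Kuszmaul and S.~Narayanan.
Optimal time-backlog tradeoffs for the variable-processor cup game.
In \emph{ICALP}, 2022. arXiv:2205.01722.

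\bibitem{KW21}
W.~Kuszmaul and A.~Westover.
The variable-processor cup game.
In \emph{ITCS}, 2021. arXiv:2012.00127.

\bibitem{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
\emph{European Journal of Combinatorics}, 7(2), 1986.

\end{thebibliography}

\end{document}
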